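\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hnk}{\Delta_{n,k}}
\newcommand{\dc}{d_{\mathrm{c}}}
\newcommand{\bfe}{\mathbf{e}}

\title[Van Kampen-Flores for combinatorial hypersimplices]{The Van Kampen-Flores Theorem for combinatorial hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-Sandoval and Padrol proved that, for $n\ge 2k+2i+2$, a projection of the $(n,k)$-hypersimplex that strictly preserves its $i$-skeleton needs exactly $2k+2i$ dimensions. They left open whether other realizations of the hypersimplex can do better.

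We determine the optimum over all realizations, for every $k$ and $i$ and all sufficiently large $n$. It is $2k+2i$, $2k+2i-1$ or $2k+2i-2$, and the first value occurs only for $k\le 2$. For $i\ge 3$ the same number is the smallest dimension of any polytope that has the $i$-skeleton of the hypersimplex. We also show that some hypothesis on $n$ is necessary, and that every hypersimplex with $n\ge 2i+5$ is dimensionally $i$-ambiguous.
\end{abstract}

\maketitle

\section{Introduction}

In their study of the convex dimension of hypergraphs, Mart\'inez-Sandoval and Padrol~\cite{MP} classified the projections that preserve a skeleton of the \emph{hypersimplex}
\[\Hnk=\{x\in[0,1]^n : x_1+\dots+x_n=k\}.\]
An affine map $\pi$ \emph{strictly preserves} a face $F$ of a polytope $P$ if $\pi(F)$ is a face of $\pi(P)$, of the same dimension as $F$, whose preimage in $P$ is $F$. The map is \emph{$i$-preserving} if it strictly preserves all faces of dimension at most $i$. In that case $P$ and $\pi(P)$ have isomorphic $i$-skeleta.

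Let $d(n,k,i)$ be the least $d$ for which $\Hnk$ has an $i$-preserving projection to $\RR^d$. By symmetry it suffices to consider $n\ge 2k$. The hypersimplicial van Kampen-Flores Theorem \cite[Thm.~1.2]{MP} says that $d(n,k,i)=2k+2i$ for $n\ge 2k+2i+2$. For smaller $n$ the value is $n-2$ if $k\ge i+2$, and $n-1$ otherwise.

This is a statement about one realization. A \emph{combinatorial $(n,k)$-hypersimplex} is any polytope with the face lattice of $\Hnk$. We write $\dc(n,k,i)$ for the least $d$ such that some combinatorial $(n,k)$-hypersimplex has an $i$-preserving projection to $\RR^d$. The choice of realization is known to matter for cubes~\cite{JZ} and for products of simplices~\cite{MPP}. The question whether $\dc=d$ is raised in \cite[Sec.~7]{MP}, where a topological approach is proposed. Topological obstructions are effective for products~\cite{RS,San}. However, every $i$-dimensional complex embeds in $\RR^{2i+1}$, so non-embeddability of the skeleton can give no more than the classical bound $\dc\ge\min(n-1,2i+2)$, see \cite[Ch.~11]{Gr}.

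Our main result answers the question in the negative and gives the correct value.

\begin{theorem}\label{thm:main}
Given $k\ge1$ and $i\ge0$, for all sufficiently large $n$ we have
\[
\dc(n,k,i)=\begin{cases}
2k+2i &\text{if $k=1$, or if $k=2$ and $i\ge1$,}\\
2k+2i-1 &\text{if $i\ge1$ and $3\le k\le i+4$,}\\
2k+2i-2 &\text{if $k\ge i+5$, or if $i=0$ and $k\ge2$.}
\end{cases}
\]
The right-hand side is an upper bound for every $n\ge2k$.
\end{theorem}

Table~\ref{tab} lists the first values.

\begin{table}[htpb]
\centering
\begin{tabular}{|c|ccccccccc|}\hline
$i\setminus k$&1&2&3&4&5&6&7&8&9\\\hline
0&2&\textbf{2}&\textbf{4}&\textbf{6}&\textbf{8}&\textbf{10}&\textbf{12}&\textbf{14}&\textbf{16}\\
1&4&6&\textit{7}&\textit{9}&\textit{11}&\textbf{12}&\textbf{14}&\textbf{16}&\textbf{18}\\
2&6&8&\textit{9}&\textit{11}&\textit{13}&\textit{15}&\textbf{16}&\textbf{18}&\textbf{20}\\
3&8&10&\textit{11}&\textit{13}&\textit{15}&\textit{17}&\textit{19}&\textbf{20}&\textbf{22}\\\hline
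\end{tabular}
\medskip
\caption{Values of $\dc(n,k,i)$ for large $n$. Italic entries are one less than $d(n,k,i)$, and bold entries are two less.}\label{tab}
\end{table}

From the $3$-skeleton on, one need not even assume that there is a projection.

\begin{theorem}\label{thm:lift}
Let $i\ge3$, $n\ge5$ and $2\le k\le n/2$. Every polytope whose $i$-skeleton is isomorphic to that of $\Hnk$ is the image of a combinatorial $(n,k)$-hypersimplex under an $i$-preserving projection. Hence $\dc(n,k,i)$ is the smallest dimension of such a polytope.
\end{theorem}

Our proof of Theorem~\ref{thm:main} gives no explicit threshold for $n$, and we do not determine $\dc$ below the threshold. The next result shows that a threshold is needed, since the formula fails for $2k\le n\le 4k-11$.

\begin{theorem}\label{thm:small}
Let $2\le k\le n/2$.
\begin{enumerate}[(a)]
\item We have $\dc(n,k,i)\le\lfloor n/2\rfloor+2i+3$, and $\dc(n,k,0)\le\lfloor n/2\rfloor+1$.
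\item If $n\ge2i+5$, then $\dc(n,k,i)\le n-2$.
\end{enumerate}
\end{theorem}

A polytope is \emph{dimensionally $i$-ambiguous} if it shares its $i$-skeleton with a polytope of another dimension. By (b), all hypersimplices with $n\ge 2i+5$ have this property. This includes the cases with $k\le i+1$ and $2i+5\le n\le2k+2i+1$, which were left undecided in~\cite{MP}.

Section~\ref{sec:setup} translates the problem into one about sign patterns, and Section~\ref{sec:upper} contains the constructions. The lower bounds take two steps. In Section~\ref{sec:elliptic} we show that for $k\ge3$ it suffices to study realizations given by theta functions. In Section~\ref{sec:lower} we make the projection homogeneous with Ramsey's theorem and analyze the sign patterns in its kernel. Theorem~\ref{thm:lift} is proved in Section~\ref{sec:lift}, and open problems are listed in Section~\ref{sec:open}.

\section{Projections of combinatorial hypersimplices}\label{sec:setup}

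All simplices of a given dimension are affinely equivalent, so the case $k=1$ is classical. From now on $2\le k\le n/2$ and $0\le i\le n-1$, and we set
\[\kappa=k+i,\qquad h=\begin{cases}1&\text{if }i=0,\\ i+2&\text{if }i\ge1.\end{cases}\]

We replace a combinatorial hypersimplex $P$ by the cone over it, in a vector space $V$ of dimension $n$. The cone has generators $v_I$, for $I\in\binom{[n]}k$, and facet functionals $x_j,y_j$, for $j\in[n]$, with
\begin{equation}\label{eq:slack}
x_j(v_I)>0=y_j(v_I)\quad(j\in I),\qquad x_j(v_I)=0<y_j(v_I)\quad(j\notin I).
\end{equation}
The converse is a case of the characterization of slack matrices by their support and rank \cite[Sec.~2--3]{GMTW}.

\begin{lemma}\label{lem:slack}
Vectors and functionals that satisfy \eqref{eq:slack} in a space of dimension at most $n$ are the generators and facet functionals of the cone over a combinatorial $(n,k)$-hypersimplex.
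\end{lemma}

As observed by Grande, Padrol and Sanyal~\cite{GPS}, the $x_j$ are coordinates on $V$. Indeed, since $n\ge2k$, a nontrivial linear relation among them, or its negative, would have nonnegative coefficients, not all zero, on some $k$-set $I$. It could not vanish at $v_I$. We therefore write $u_j=x_j(u)$ and $y_j(u)=\sum_lY_{jl}u_l$.

Call a subspace $K\subset V$ \emph{$i$-preserving} if, for every $i$-face $F$, no nonzero $u\in K$ satisfies all the facet inequalities that are tight on $F$. By Ziegler's Projection Lemma \cite[Prop.~3.2]{Zi}, an affine map is $i$-preserving exactly when the kernel of its homogenization is. Conversely, an $i$-preserving $K$ meets the cone only at $0$. So we can slice the cone by a hyperplane parallel to $K$, and obtain a projective image of $P$ with an $i$-preserving projection to dimension $\operatorname{codim}K-1$.

Thus $\dc+1$ is the least codimension of an $i$-preserving subspace. Being $i$-preserving is an open condition on $K$ and $P$. It passes to subspaces of $K$, and to the faces $\{x_j=0\text{ for }j\notin J\}$ with $|J|\ge 2k$. In particular, $\dc(n,k,i)$ is nondecreasing in $n$.

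We say that an index $j$ is \emph{doubly negative} for $u$ if $u_j<0$ and $y_j(u)<0$.

\begin{lemma}\label{lem:crit}
\begin{enumerate}[(a)]
\item If every nonzero $u\in K$ with at most $\kappa$ negative entries has at least $h$ doubly negative indices, then $K$ is $i$-preserving.
\item If $K$ is $i$-preserving, then every $u\in K$ with exactly $\kappa$ negative entries has at least $h$ doubly negative indices.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector satisfies the inequalities tight at $v_I$ if and only if its negative entries lie in $I$ and $y_j(u)\ge0$ for all $j\in I$. This settles $i=0$.

For $i\ge1$, the inequalities tight on an $i$-face are $y_j\ge0$ for $j\in A$ and $x_j\ge0$ for $j\in B$. Here $A$ and $B$ are disjoint, $|A|\le k-1$, $|B|\le n-k-1$ and $|A|+|B|=n-i-1$. A vector satisfying them has at most $n-|B|\le\kappa$ negative entries and at most $i+1$ doubly negative indices, which proves (a). If $u$ violates (b), let $B$ be the set of its nonnegative entries, and let $A$ consist of $k-1$ negative entries that are not doubly negative. Then $u$ satisfies all inequalities tight on the corresponding $i$-face.
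\end{proof}

We will use two families of realizations.

\begin{example}[{cf.~\cite{GPS}}]\label{ex:two}
Let $k=2$ and $t_{ab}=x_a(v_{ab})/x_b(v_{ab})$. Then $t_{ab}t_{ba}=1$, and $y_a$ is a positive multiple of $-x_a+\sum_{l\ne a}t_{al}x_l$. By Lemma~\ref{lem:slack}, all positive arrays with $t_{ab}t_{ba}=1$ occur.
\end{example}

\begin{example}\label{ex:theta}
Let $\omega=\pm e^{-2L}$ with $L>0$, and consider the odd theta function
\[\theta(x)=\sinh x\prod_{r\ge1}\Bigl(1-\frac{4\omega^r\sinh^2x}{(1-\omega^r)^2}\Bigr).\]
We have $4|\omega|^r/(1-\omega^r)^2\le(r\sinh L)^{-2}$. So for $|x|<L$ the number $\theta(x)$ has the sign of $x$, and
\begin{equation}\label{eq:sinh}
\theta(x)=\sinh x\,\bigl(1+O(\sinh^2x/\sinh^2L)\bigr)
\end{equation}
with an absolute constant. Take real numbers $\eta,s_1,\dots,s_n$ with
\begin{equation}\label{eq:thin}
0<n|\eta|\le s_{j+1}-s_j\quad\text{for all $j$},\qquad s_n-s_1\le L/n,
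\end{equation}
and set
\[v_I=\sum_{j\in I}\ \prod_{l\in I\setminus j}\frac{\theta(s_j-s_l-\eta)}{\theta(s_j-s_l)}\,\bfe_j,\qquad Y_{jl}=\frac{\theta(s_j-s_l-(k-1)\eta)}{\theta(s_j-s_l+\eta)}.\]
Products of this kind are familiar from the difference operators of Ruijsenaars~\cite{Ru}. The classical partial fraction expansion
\[\frac{\theta(k\eta)}{\theta(\eta)}\prod_{l\in I}\frac{\theta(z-s_l-\eta)}{\theta(z-s_l)}=\sum_{l\in I}\frac{\theta(z-s_l-k\eta)}{\theta(z-s_l)}\,x_l(v_I),\]
evaluated at $z=s_j+\eta$, gives \eqref{eq:slack}. We call the result an \emph{elliptic hypersimplex}. The same formulas with $\theta(x)=x$ and $L=\infty$ define a \emph{rational hypersimplex}.
\end{example}

Finally, let $K$ be the orthogonal complement of functions $w_1,\dots,w_{m-1}$ on $[n]$. We call $K$ \emph{generic} if no maximal minor of $(w_p(l))$ vanishes. Then any indices $j_1<\dots<j_m$ support a nonzero vector $u\in K$, unique up to scale. We call $u$ a \emph{circuit}, and $j_p$ its \emph{node} in \emph{position} $p$. A circuit is \emph{normalized} if $u_{j_1}>0$ and $\max_l|u_l|=1$. Every vector of $K$ is a sum of circuits whose signs conform to its own.

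Suppose that the $w_p$ are positive, and that each $w_{p+1}/w_p$ grows from one index to the next by a factor tending to infinity. Then every minor is asymptotic to its diagonal term, and Cramer's rule gives
\begin{equation}\label{eq:circuit}
w_p(j_{p+1})\,u_{j_{p+1}}=-(1+o(1))\,w_p(j_p)\,u_{j_p}.
\end{equation}

\section{Realizations with better projections}\label{sec:upper}

The bound $\dc\le2\kappa$ comes from~\cite{MP}. The next three propositions give the remaining upper bounds of Theorem~\ref{thm:main}. In them we may assume that $n$ is large.

\begin{proposition}
If $\kappa\ge h+1$, then a projective image of $\Hnk$ has an $i$-preserving projection to $\RR^{2\kappa-1}$.
\end{proposition}

\begin{proof}
Here $y_j=\sum_lx_l-kx_j$. Define $K$ by $w_p(l)=R^{(2p-3)l}$, for $1\le p\le2\kappa$, with $R$ large. Circuits alternate and have $2\kappa+1$ nodes. By \eqref{eq:circuit}, the second entry dominates all the others.

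Let $u\in K$ be nonzero, and suppose that the set $N$ of its negative entries has size at most $\kappa$. Every circuit conforming to $u$ is then negative exactly on $N$, which occupies its even positions. On such a circuit $y_j<0$ for all $j\ne\min N$. Hence $u$ has at least $\kappa-1\ge h$ doubly negative indices, and Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{proposition}
If $\kappa\ge2h+1$, then $\dc(n,k,i)\le2\kappa-2$.
\end{proposition}

\begin{proof}
Take the rational hypersimplex with $s_l=M^{2^l}$ and $\eta>0$. Put $w(l)=1+k\eta/s_l^2$ and $F_j(l)=Y_{jl}/w(l)$. For $l\ne j$,
\[F_j(l)=1+k\eta\,\psi_j(l)+O(\eta^2),\qquad\text{where }\psi_j(l)=\frac1{s_l-s_j}-\frac1{s_l^2}.\]
Fix $j'<a<j$. For $j'<l<j$ and $M\to\infty$ we have
\[2s_a\psi_{j'}(l)+s_a^2\Bigl(\psi_j(l)+\frac1{s_j}\Bigr)=(2+o(1))\frac{s_a}{s_l}-(1+o(1))\frac{s_a^2}{s_l^2}.\]
This tends to $-\infty$, $1$ or $0$ according as $l<a$, $l=a$ or $l>a$. So we can fix a large $M$, and then a small $\eta$, such that
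\begin{equation}\label{eq:pareto}
2\bigl(F_{j'}(l)-F_{j'}(a)\bigr)+s_a\bigl(F_j(l)-F_j(a)\bigr)<0
\end{equation}
whenever $a$ and $l$ are distinct and lie strictly between $j'$ and $j$.

Define $K$ by $w_p(l)=w(l)R^{(p-2h-1)l}$, for $1\le p\le2\kappa-1$. Circuits alternate and have $2\kappa$ nodes. As $R\to\infty$, the entries outside positions $2h+1$ and $2h+2$ become negligible.

Let $u\in K$ be nonzero with at most $\kappa$ negative entries. Then it has exactly $\kappa$ of them, say at $n_1<\dots<n_\kappa$, and these are the negative entries of every conforming circuit. In such a circuit $a=n_{h+1}$ has position $2h+1$ or $2h+2$. Up to a positive factor, the circuit is therefore close to $\bfe_l/w(l)-\bfe_a/w(a)$, for some $l\ne a$ with $n_h<l<n_{h+2}$.

Take $R$ large and sum \eqref{eq:pareto} over these circuits. We get $2y_{j'}(u)+s_ay_j(u)<0$ for all $j'\le n_h$ and $j\ge n_{h+2}$. Hence either all of $n_1,\dots,n_h$ or all of $n_{h+2},\dots,n_\kappa$ are doubly negative, and Lemma~\ref{lem:crit} applies.
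\end{proof}

\begin{proposition}
We have $\dc(n,2,0)=2$.
\end{proposition}

\begin{proof}
The lower bound is trivial. Let $p_1,\dots,p_n$ be the vertices of a convex polygon. For each $a$, choose linear coordinates $(X,Z)$ in which all vectors $p_b-p_a$, $b\neq a$, are positive. Choose $\tau_{ab}>0$ so that $\tau_{ab}(p_b-p_a)$ lies on the hyperbola $XZ=1$. Among these vectors, each one is the unique minimizer of a functional with positive coefficients. Such a functional is minimized on the polygon only at $p_a$.

So for small $\varepsilon>0$ the points $p_a+\varepsilon\tau_{ab}(p_b-p_a)$, $a<b$, are in convex position. They are the images of the points $\bfe_a+\varepsilon\tau_{ab}(\bfe_b-\bfe_a)$, which are the vertices of a combinatorial hypersimplex by Example~\ref{ex:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $0<\eta<1$. Let $v_I$ be the monic polynomial of degree $n$ whose $j$-th root is $j-1+\eta$ if $j\in I$, and $j-1$ otherwise. The sum of the roots does not depend on $I$, so these polynomials lie in a space of dimension $n$. They satisfy \eqref{eq:slack} with $x_j(f)=(-1)^{n-j+1}f(j-1)$ and $y_j(f)=(-1)^{n-j}f(j-1+\eta)$.

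In the limit $\eta=1$ we get $x_j=\xi_{j-1}$ and $y_j=\xi_j$, where $\xi_t=(-1)^{n-t}f(t)$. By Lagrange interpolation, the only relation among $\xi_0,\dots,\xi_n$ is
\begin{equation}\label{eq:rel}
\sum_{t=0}^n\binom nt(n-k-t)\,\xi_t=0.
\end{equation}
It suffices to find, in this limit, a subspace in which every nonzero vector has $h$ doubly negative indices, because this property is open.

For (a), set $\xi_{2r-2}=\xi_{2r-1}=z_r$ for $1\le r\le\lceil n/2\rceil$, and $\xi_n=0$ if $n$ is even. Impose \eqref{eq:rel}, and $\sum_rr^pz_r=0$ for $0\le p\le2h-2$. A nonzero solution $z$ has at least $2h-1$ sign changes, and so at least $h$ negative entries. The solutions form a space of dimension at least $\lceil n/2\rceil-2h$. Thus $\dc\le\lfloor n/2\rfloor+2h-1$.

For (b), the case $k\ge i+2$ is in~\cite{MP}. Otherwise $h=i+2$, $n\ge2h+1$ and $h+1<n-k$. Then \eqref{eq:rel} has a solution with $\xi_t>0$ for $t\le h$ and $\xi_t<0$ for $t>h$, because the terms $t=0$ and $t=h+1$ have opposite signs. This solution spans the required line.
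\end{proof}

\section{Reduction to elliptic hypersimplices}\label{sec:elliptic}

In this section $k\ge3$, and our goal is the following statement.

\begin{proposition}\label{prop:elliptic}
If $\dc(n,k,i)\le d$ for all large $n$, then for all large $n$ some elliptic $(n,k)$-hypersimplex has an $i$-preserving subspace of codimension at most $d+1$.
\end{proposition}

Let $P$ be a combinatorial hypersimplex with $n\ge2k+6$. For a set $D$ of size $k-2$, the face $\{y_j=0\text{ for }j\in D\}$ is as in Example~\ref{ex:two}. Denote its parameters by $t^D_{ab}$.

\begin{lemma}\label{lem:triple}
\begin{enumerate}[(a)]
\item The product $T(a,b,c)=t^D_{ab}t^D_{bc}t^D_{ca}$ does not depend on $D$.
\item Put $S=1+T$. There are numbers $\gamma_{ca}>0$ such that, for $a\in I$ and $c\notin I$,
\[y_c(v_I)=\gamma_{ca}\,x_a(v_I)\prod_{l\in I\setminus a}S(c,l,a).\]
\item Fix $c\ne c'$ and put $G(l,a)=S(c',l,a)/S(c,l,a)$. For any four further indices, $G(l,a)G(l',b)=G(l,b)G(l',a)$.
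\end{enumerate}
\end{lemma}

\begin{proof}
For a set $C$ of size $k-1$ and distinct $a,b\notin C$, let $\mu^C_{ab}=y_a(v_{C\cup b})/x_b(v_{C\cup b})$. Write $C=D\cup l$ and $t=t^D$. By Example~\ref{ex:two},
\begin{equation}\label{eq:mu}
\mu^C_{ab}=\delta_a\,t_{ab}\,(1+t_{al}t_{lb}t_{ba}),
\end{equation}
where $\delta_a>0$ depends only on $D$ and $a$. Hence $\mu^C_{ab}/\mu^C_{ba}=(\delta_a/\delta_b)\,t_{ab}t_{al}t_{lb}$. The product of these ratios around the triangle $a,b,c$ is $t_{ab}t_{bc}t_{ca}$, which therefore depends only on $C$. Part (a) follows by exchanging one element of $D$ at a time.

Now \eqref{eq:mu} shows that $\mu^C_{ca}/\prod_{l\in C}S(c,l,a)$ does not change when one element of $C$ is exchanged. This is (b).

For (c), take $I\supseteq\{a,b,l\}$ avoiding $c,c',l'$, and replace $l$ by $l'$. By (b), this multiplies $y_{c'}(v_I)/y_c(v_I)$ by $G(l',a)/G(l,a)$, and also by $G(l',b)/G(l,b)$.
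\end{proof}

The function $T$ is invariant under cyclic shifts and is inverted by transpositions. It also satisfies $T(j,l,m)=T(c,j,l)\,T(c,l,m)\,T(c,m,j)$. For an elliptic hypersimplex, the formula for $v_I$ gives
\begin{equation}\label{eq:Tell}
T(j,l,m)=\prod_{\mathrm{cyc}}\frac{\theta(s_j-s_l-\eta)}{\theta(s_j-s_l+\eta)},
\end{equation}
where the product runs over the pairs $(j,l)$, $(l,m)$, $(m,j)$.

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}]
Fix $n$, and start with a combinatorial $(N,k)$-hypersimplex $P$ with an $i$-preserving subspace of codimension at most $d+1$. Each subset of indices chosen below has a size that tends to infinity with $N$.

\emph{Step 1: a conic.} We claim that, on a large subset, $T$ is a limit of functions
\begin{equation}\label{eq:Tab}
\prod_{\mathrm{cyc}}\frac{a_j-b_l}{b_j-a_l},
\end{equation}
where $a_j\ne b_j$ are real and the points $p_j=(1:a_j+b_j:a_jb_j)$ lie on a smooth conic. By Ramsey's theorem we may assume that the equality $T(c,j,l)=T(j,l,c')$ holds for all $c<j<l<c'$, or for none.

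In the first case, after discarding the last three indices, $T$ has a constant value $q$ on increasing triples. Take $a_j=M^j$ and $b_j=q'M^j$, with $M\to\infty$, $q'\to q$ and $q'\ne1$. The points $p_j$ lie on a parabola.

In the second case, let $c$ and $c'$ be the first and last index, and keep only the others. By Lemma~\ref{lem:triple}(c) we can write $G(j,l)=b_l/a_j$, and by assumption $G(j,l)\ne1$. Put $\tau=T(c,j,l)$. The identity $1/S(c',j,l)+1/S(c',l,j)=1$ reads
\[\frac{a_j}{b_l}+\tau\frac{a_l}{b_j}=1+\tau,\qquad\text{so that}\qquad\tau=\frac{b_j}{b_l}\cdot\frac{a_j-b_l}{b_j-a_l}.\]
Thus $T$ equals \eqref{eq:Tab}. Write $[jlm]$ for the determinant of the coordinate vectors of $p_j,p_l,p_m$. Expanding gives
\[S(j,l,m)=\frac{[jlm]}{(b_j-a_l)(b_l-a_m)(b_m-a_j)}.\]
In particular, no three of the points are collinear. Label any six indices $1,\dots,6$, and apply Lemma~\ref{lem:triple}(c) with $(c,l,a,b,l',c')=(1,\dots,6)$. The denominators cancel, and we get
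\[[124][135][236][456]=[123][145][246][356].\]
This is the classical condition for six points to lie on a conic. So all the $p_j$ lie on one smooth conic. It is not the conic $\mathcal D=\{(1:2a:a^2)\}$, since that would give $T\equiv1$. Hence at most four indices have $a_j=b_j$, and we discard them.

\emph{Step 2: an elliptic curve.} Fix a positive approximant of the form \eqref{eq:Tab}. After a real projective transformation arbitrarily close to the identity, its conic meets $\mathcal D$ transversally over $\mathbb C$. We now use the construction familiar from Poncelet's porism~\cite{GH}. The pairs $(a,b)\in\mathbb P^1\times\mathbb P^1$ lying over the conic form a smooth real curve $E$ of genus one, with real points $(a_j,b_j)$.

By \cite[Thm.~V.2.3]{Si}, a real elliptic curve is isomorphic to $\mathbb C^*/\omega^{\mathbb Z}$ for some $\omega=\pm e^{-2L}$, and its real points correspond to $\RR^*/\omega^{\mathbb Z}$. Write the points of $E$ as $e^{2s}$, and let $s_j$ correspond to $(a_j,b_j)$.

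The function $a$ has degree two, so $a(s)=a(\zeta-s)$ for a real point $\zeta$. The swap of $a$ and $b$ is a real involution with fixed points, so it is also of the form $s\mapsto\zeta'-s$. Therefore $b(s)=a(s+\eta)$ for a nonzero real point $\eta$ of $E$. Comparing divisors gives
\[a(s)-a(s')=\mathrm{const}\cdot\frac{\theta(s-s')\,\theta(s+s'-\zeta)}{g(s)g(s')},\]
where $g$ vanishes at the poles of $a$. This turns \eqref{eq:Tab} into \eqref{eq:Tell}.

\emph{Step 3: the parameters.} In the variable $s$, the real locus of $E$ has total length $2L$. So a proportion at least $1/(2n+2)$ of the $s_j$ lie in one arc of length $L/(n+1)$. We keep these, translate them so that they are real, and relabel them in increasing order.

Shrink any three of them homothetically to a point. The expression \eqref{eq:Tell} stays real, starts positive and ends at $-1$, so it passes through a zero or a pole. Hence $\eta$ has a real representative, and the smallest one satisfies $|\eta|\le s_{j+2}-s_j$ for all $j$. Keeping every $(2n+2)$-th index, we find $n+1$ indices that satisfy \eqref{eq:thin} with $n+1$ in place of $n$.

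\emph{Step 4: the limit.} Along a subsequence of approximants, these are the same ordered indices $J\cup c$, with $|J|=n$. So we have elliptic hypersimplices on $J\cup c$ whose functions $T$ converge to that of $P$. By Lemma~\ref{lem:triple}(b), in each of them and in $P$ we can rescale coordinates and generators so that
\[x_a(v_I)=\prod_{l\in I\setminus a}S(c,l,a)^{-1}\qquad\text{for }a\in I\subset J.\]
Thus the face of $P$ on $J$ is a limit of linear images of elliptic hypersimplices. The claim follows because being $i$-preserving is an open condition.
\end{proof}

\section{Sign patterns of circuits}\label{sec:lower}

In this section we prove the lower bounds of Theorem~\ref{thm:main}. Fix $m$. Suppose that for every large $n$ we are given a combinatorial $(n,k)$-hypersimplex, elliptic if $k\ge3$, with a generic $i$-preserving subspace $K$ of codimension $m-1$.

\subsection*{Passing to the limit}
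We apply Ramsey's theorem in its model-theoretic form. View the data for each $n$ as a first-order structure with two sorts: the ordered set $[n]$, and the ordered field $\RR$ with the exponential function. It carries the matrix $Y$, a matrix with kernel $K$, and, if $k\ge3$, also $\theta,L,\eta$ and the $s_j$.

By \cite[Lemma~5.1.3]{TZ} and compactness, there is a structure with the following properties. It satisfies every sentence that holds for all large $n$. It also contains an increasing family of indices, ordered like $\mathbb Q$, which is \emph{indiscernible}: whether a formula holds for a tuple from the family depends only on the order type of the tuple. From now on, all indices belong to this family. Lemma~\ref{lem:crit}(b) remains valid for vectors of finite support.

The scalars now form an ordered field with infinitesimals. We write $a=o(b)$ if $N|a|\le|b|$ for all positive integers $N$, and $a=O(b)$ if $|a|\le N|b|$ for some $N$. We write $a\approx b$ if $a-b=o(b)$, and $a\asymp b$ if $a=O(b)$ and $b=O(a)$. The standard part, in $[-\infty,\infty]$, of a definable quantity depends only on the order type of its arguments.

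We may \emph{shrink} the family to an open subinterval and use outside indices as constants, as this preserves indiscernibility. Conclusions that do not involve the new constants then hold for the whole family.

Let $f,g$ be nonzero definable functions of one index. For $l<l'$, the standard part of $(g/f)(l')/(g/f)(l)$ is independent of the pair and multiplicative. So it is $\infty$, $1$ or $0$, and we write $f\prec g$, $f\sim g$ or $f\succ g$ accordingly. If $f\not\sim g$, then $f=o(g)$ everywhere or $g=o(f)$ everywhere.

The next lemma is P\'or's universality theorem for vector sequences \cite[Thm.~1.3]{Po} in this language. We include a short proof.

\begin{lemma}\label{lem:growth}
After shrinking, the span $W$ of finitely many definable functions has a basis of positive definable functions $w_1\prec\dots\prec w_\nu$. Given a definable $f$, after shrinking again there is a definable $g=O(f)$ with $f-g\in W$, such that $g=0$ or $g\not\sim w_p$ for all $p$.
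\end{lemma}

\begin{proof}
A nonconstant definable function $\phi$ is strictly monotone. Let $\rho$ be the standard part of $(\phi(c)-\phi(b))/(\phi(b)-\phi(a))$ for $a<b<c$. If $\rho$ is finite, considering four indices gives $\rho=\rho+\rho^2$. So $\rho$ is $0$ or $\infty$. In either case
\begin{equation}\label{eq:cross}
\frac{\phi-\phi(a)}{\phi(b)-\phi}\succ1\quad\text{on the interval }(a,b).
\end{equation}

Let $\nu=\dim W$. By indiscernibility, no nonzero member of $W$ has $\nu$ zeros. Take $a_1<\dots<a_{\nu-1}<b_{\nu-1}<\dots<b_1$ and shrink to $(a_{\nu-1},b_{\nu-1})$. Let $w_p$ vanish at $a_1,\dots,a_{p-1}$ and $b_1,\dots,b_{\nu-p}$. The members of $W$ that vanish at the common zeros of $w_p$ and $w_{p+1}$ form a pencil, with a basis definable from these zeros. Let $\phi$ be the quotient of the two basis functions. Then $w_{p+1}/w_p$ is a constant multiple of \eqref{eq:cross} with $a=a_p$ and $b=b_{\nu-p}$. So $w_p\prec w_{p+1}$.

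If $f\notin W$, apply this to the span of $W$ and $f$. One of the $\nu+1$ basis functions is equivalent to no $w_p$, and together with the $w_p$ it forms a basis. Let $g$ be the component of $f$ along it. One component of $f$ dominates the others, so $g=O(f)$.
\end{proof}

Fix such a basis $w_1\prec\dots\prec w_{m-1}$ for the equations of $K$. Then \eqref{eq:circuit} holds for every circuit $u$. So $|g(j_r)u_{j_r}|$ grows by an infinite factor from position $r$ to $r+1$ if $g\succ w_r$, and drops by an infinite factor if $g\prec w_r$. In particular,
\begin{equation}\label{eq:peak}
\langle g,u\rangle\approx g(j_q)\,u_{j_q}\qquad\text{if }w_{q-1}\prec g\prec w_q,
\end{equation}
where conditions involving $w_0$ or $w_m$ are void.

We call position $p$ \emph{concordant} if $u_{j_p}\,y_{j_p}(u)>0$. This does not depend on the circuit $u$.

\subsection*{The case $k=2$}

\begin{proposition}\label{prop:two}
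If $k=2$ and $i\ge1$, then $m\ne2i+5$.
\end{proposition}

\begin{proof}
Suppose that $m=2i+5$. A normalized circuit $u$ has $\kappa=h$ negative entries, in the even positions. By Lemma~\ref{lem:crit}(b) all these positions are concordant. For even $p<q$ put
\[\rho_{pq}=t_{j_pj_q}\Bigl|\frac{u_{j_q}}{u_{j_p}}\Bigr|\approx t_{j_pj_q}\,\frac{w_p(j_p)}{w_{q-1}(j_q)}\prod_{r=p+1}^{q-1}\frac{w_r(j_r)}{w_{r-1}(j_r)}.\]
Moving $j_{p+1}$ changes this by an infinite factor. So $\rho_{pq}$ is infinite or infinitesimal, depending only on $p$ and $q$.

The formula also shows that $\rho_{pq}=O(\rho_{p,p+2})$, if the latter is evaluated on the nodes $j_p,j_{p+1},j_q$. Likewise $\rho_{q-2,q}=O(\rho_{pq})$, if the former is evaluated on $j_p,j_{q-1},j_q$.

Let $p$ be the first even position such that $p=m-1$ or $\rho_{p,p+2}$ is infinitesimal. Then $\rho_{pq}$ is infinitesimal for all even $q>p$, and $\rho_{qp}$ is infinite for all even $q<p$. Put $a=j_p$. Since $t_{ab}t_{ba}=1$, we get $t_{ab}u_b=o(u_a)$ for every other negative entry $u_b$. By Example~\ref{ex:two}, $y_a(u)>0$, so $p$ is not concordant. This is a contradiction.
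\end{proof}

\subsection*{The case $k\ge3$}
Call the differences $s_{l'}-s_l$, for $l<l'$, \emph{gaps}. By additivity they are all infinitesimal or all infinite. By \eqref{eq:thin}, every gap $x$ satisfies $\eta=o(x)$ and $x=o(L)$.

Since $\eta$ may be infinite, we need a second, coarser scale. Put $\Gamma=2e^{|\eta|}$. We write $a=o^*(b)$ if $\Gamma^N|a|\le|b|$ for all positive integers $N$, and $a=O^*(b)$ if $|a|\le\Gamma^N|b|$ for some $N$. For finite $\eta$ these agree with $o$ and $O$.

For a gap $x$ and an integer $c$, \eqref{eq:sinh} gives $\theta(x+c\eta)=e^{c\eta}\theta(x)(1+o^*(1))$. Hence
\begin{equation}\label{eq:Y}
Y_{jl}=e^{-k\eta}+o^*(1)\quad(l<j),\qquad Y_{jl}=e^{k\eta}+o^*(1)\quad(l>j).
\end{equation}
These leading terms can cancel on a circuit, so we need an expansion to all orders.

\begin{lemma}\label{lem:expand}
After shrinking, there are definable functions $c_r\ne0$ and $\varphi_r>0$, for $r\ge0$, with $\varphi_0\approx1$, such that $Y^r_{jl}=Y_{jl}-\sum_{t<r}c_t(j)\varphi_t(l)$ has the following properties.
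\begin{enumerate}[(a)]
\item From any index to a larger one, $\varphi_{r+1}/\varphi_r$ and $|c_r/c_{r+1}|$ grow by a factor exceeding every $\Gamma^N$.
\item We have $c_r(j)\varphi_r(j)=O^*(1)$, $Y^r_{jj}<0$ and $1=O^*(Y^r_{jj})$.
\item For $l<j$ we have $Y^{r+1}_{jl}=o^*(c_r(j)\varphi_r(l))$.
\item If $\eta$ is infinite, then $\varphi_r\sim e^{2rs}$, and for $r\ge1$ and all $j,l$,
\[Y^r_{jl}\approx-2\sinh(k\eta)\,\frac{\xi^r}{1-\xi},\qquad\text{where }\xi=e^{2(s_l-s_j-\eta)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink to an interval, and let $\alpha<\beta$ be the values of $s$ at its endpoints. Put $z=s_j+\eta$, $s=s_l$ and
\[\lambda_r=r(\beta-\alpha)-k\eta,\qquad\Phi_r(x)=\frac{\theta(x+\lambda_r)}{\theta(x)\theta(\lambda_r)},\qquad\chi(x)=\frac{\theta(x-\alpha)}{\theta(\beta-x)}.\]
The $2\times2$ case of the Frobenius determinant formula~\cite{Fr} states that
\[\Phi_r(z-s)-\frac{\Phi_r(z-\alpha)\Phi_r(\beta-s)}{\Phi_r(\beta-\alpha)}=\Phi_{r+1}(z-s)\,\frac{\chi(s)}{\chi(z)}.\]
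Define
\[c_r(j)=-\theta(k\eta)\,\frac{\Phi_r(z-\alpha)}{\chi(z)^r},\qquad\varphi_r(l)=\chi(s)^r\,\frac{\Phi_r(\beta-s)}{\Phi_r(\beta-\alpha)}.\]
By induction, $Y^r_{jl}=-\theta(k\eta)\,\Phi_r(z-s)\,(\chi(s)/\chi(z))^r$.

By \eqref{eq:sinh} we may replace $\theta$ by $\sinh$ in these products, up to a factor $1+o(1)$. This gives $\varphi_0\approx1$, $c_0\approx e^{-k\eta}$ and (d). It also gives $Y_{jj}\approx-\sinh((k-1)\eta)/\sinh\eta$, and $Y^r_{jj}\approx-e^{(1-2r)\eta}\sinh(k\eta)/\sinh\eta$ for $r\ge1$.

For $r\ge1$ and $0<x\le\beta-\alpha$ we have $\Phi_r(x)\approx\coth x+\coth\lambda_r\asymp\coth x$. Therefore
\[c_r(j)\asymp\theta(k\eta)\,\frac{\coth(z-\alpha)}{\chi(z)^r},\qquad\varphi_r(l)\asymp\chi(s)^r\,\frac{\coth(\beta-s)}{\coth(\beta-\alpha)}.\]
The function $\chi(s_l)$ grows by factors exceeding every $\Gamma^N$. For infinitesimal gaps this is \eqref{eq:cross}, and for infinite gaps $\chi\sim e^{2s}$. Since $\chi(z)\approx e^{2\eta}\chi(s_j)$ and $\coth$ is decreasing, (a) follows.

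Finally, let $H=\coth(z-\alpha)\coth(\beta-s)/\coth(\beta-\alpha)$. For $l=j$ we have $H=O(\coth(s-\alpha)+\coth(\beta-s))$. For $l<j$ we have $H\approx\coth(z-s)$. This is clear for infinite gaps. For infinitesimal gaps it holds because the ratios of consecutive gaps are all infinite or all infinitesimal. As $\theta(k\eta)\coth x=O^*(1)$ for every gap $x$, we obtain (b) and (c).
\end{proof}

We call position $p$ \emph{right} if $p\ge2$ and $w_{p-1}\succ1$, and \emph{left} if $p<m$ and $w_p\prec1$. The remaining one or two positions are \emph{central}. The entries of a circuit grow by infinite factors up to the central positions, and drop by infinite factors after them.

The key step compares $y_j$ on a circuit through $j$ with $y_j$ on a circuit that ends before $j$.

\begin{lemma}\label{lem:key}
Let $p$ be a right position of a circuit $u$, and $j=j_p$. Let $\tilde u$ be a circuit with the same first $p-1$ nodes, whose other nodes lie between $j_{p-1}$ and $j$, and with $\tilde u_{j_1}\approx u_{j_1}$.
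\begin{enumerate}[(i)]
\item If $u_j\,y_j(u)>0$, then $u_j\,y_j(\tilde u)>0$ and $y_j(u)=O^*(y_j(\tilde u))$.
\item If $u_j\,y_j(\tilde u)<0$, then $y_j(\tilde u)=O^*(y_j(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $u_j=1$, and write $w=w_{p-1}$. By \eqref{eq:circuit}, $u_l$ and $\tilde u_l$ are $O(w(j)/w(l))$ for all $l$, and they are $\approx w(j)/w(l)$ in position $p$. Below, (a)--(d) refer to Lemma~\ref{lem:expand}.

Let $b\ge1$ be the least integer such that either
\begin{enumerate}[(I)]
\item $\varphi_{b-1}\not\sim w_q$ for all $q$, or
\item $\varphi_b\succ w$.
\end{enumerate}
It exists by (a). Since $\varphi_0\prec w$, we have $\varphi_r\preceq w$ for all $r<b$. Put $A_r=c_r(j)\langle\varphi_r,u\rangle$ and $\tilde A_r=c_r(j)\langle\varphi_r,\tilde u\rangle$. Then
\[y_j(u)=\sum_{r<b}A_r+\sum_lY^b_{jl}u_l,\qquad y_j(\tilde u)=\sum_{r<b}\tilde A_r+\sum_lY^b_{jl}\tilde u_l.\]

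\emph{Claim 1. For $r\ne t$, one of $\tilde A_r$ and $\tilde A_t$ is $o^*$ of the other.}

Otherwise the absolute value of their ratio lies between $\Gamma^{-N}$ and $\Gamma^N$ for some $N$. By indiscernibility, this remains true when $j$ is increased and $\tilde u$ is fixed. That contradicts (a).

\emph{Claim 2. For $r<b$, either $A_r$ and $\tilde A_r$ are both $o^*(1)$, or they have the same sign and each is $O^*$ of the other.}

Take $g=O(\varphi_r)$ from Lemma~\ref{lem:growth}, so that $g$ and $\varphi_r$ agree on circuits. The case $g=0$ is trivial. If $g\prec w$, then $A_r\approx\tilde A_r$ by \eqref{eq:peak}.

If $g\succ w$, then \eqref{eq:peak} applies with $q\ge p$. So $A_r$ and $\tilde A_r$ have the same sign. Up to bounded factors, their absolute values lie between numbers of the form
\[|c_r(j)\varphi_r(j)|\cdot\frac{w(j)}{\varphi_r(j)}\cdot\frac{|g(l)|}{w(l)}.\]
Both fractions are increasing functions, up to a factor $1+o(1)$. Up to such a factor, their product therefore lies between the values of $|g|/\varphi_r$ at $j$ and at $l$. These values are $O(1)$. By indiscernibility, they are all $o^*(1)$ or all at least some $\Gamma^{-N}$. Together with (b), this proves the claim.

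\emph{Claim 3. The sum $\sum_{l\ge j}Y^b_{jl}u_l$ is at most $\frac12Y^b_{jj}$.}

Note that $\varphi_{b-1}\prec w_p$, so $|\varphi_{b-1}u|$ drops by infinite factors from position $p$ on. If $\eta$ is finite, then (a), (b) and \eqref{eq:Y} give $Y^b_{jl}=O(\varphi_{b-1}(l)/\varphi_{b-1}(j))$ for $l>j$. So the terms with $l>j$ are $o(1)$.

If $\eta$ is infinite we use (d). For $\eta<0$, the term $l=j$ dominates. For $\eta>0$, the sum over $l>j$ is empty or dominated by its first term, which is negative.

\emph{The remaining terms.} In case (I) we have $A_{b-1}\approx\tilde A_{b-1}$. By (c) and \eqref{eq:peak}, both $\sum_{l<j}Y^b_{jl}u_l$ and $\sum_lY^b_{jl}\tilde u_l$ are $o^*(A_{b-1})$.

In case (II), (b) and (c) give $\sum_lY^b_{jl}\tilde u_l=\tilde A_b+o^*(1)$ and $\tilde A_b=O^*(1)$. They also show that $\sum_{l<j}Y^b_{jl}u_l$ is dominated by its last term, which is $o(c_b(j)\varphi_b(j))$. By (b) and (d), this term is $o(Y^b_{jj})$ if $\eta$ is finite or positive, and it is negative otherwise.

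In both cases, therefore, there is $B>0$ with $1=O^*(B)$ such that
\[y_j(u)=\sum_{r<b}A_r+o^*(A_{b-1})-B.\]

\emph{Conclusion.} Suppose first that $\tilde A_r=o^*(1)$ for all $r<b$. By Claim~2, $y_j(u)\approx-B$, while $y_j(\tilde u)=O^*(1)$. So (i) is vacuous and (ii) holds.

Otherwise let $\tilde A_r$ have the largest absolute value among $r<b$. By Claim~1, all the other $\tilde A_t$ with $t<b$ are $o^*(\tilde A_r)$. In case (II) the same holds for $\tilde A_b$, because $\tilde A_b=O^*(1)$ and $\tilde A_r$ is not $o^*(1)$. By Claim~2, the other $A_t$ with $t<b$ are $o^*(A_r)$. Hence
\[y_j(\tilde u)\approx\tilde A_r,\qquad y_j(u)=(1+o(1))A_r-B.\]
Both statements now follow from Claim~2.
\end{proof}

Reversing the order of the indices, and changing the signs of $\eta$ and of the $s_j$, leaves $Y$ unchanged. So the mirror image of Lemma~\ref{lem:key} holds for left positions.

For a normalized circuit $u$, let $\sigma_-$ be the sign of $y_j(u)$ for $j<j_1$, and let $\sigma_+$ be its sign for $j>j_m$.

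\begin{proposition}\label{prop:count}
If $k\ge3$ and $m=2\kappa$, then $\sigma_-\sigma_+=-1$ and $\kappa\ge2h+1$.
\end{proposition}

\begin{proof}
All circuits in this proof are normalized, and we write $z_q(u)=|y_{j_q}(u)|$. By Lemma~\ref{lem:crit}(b), applied to $u$ and $-u$, at least $h$ even and at least $h$ odd positions are concordant.

Let $j$ be a central node. By \eqref{eq:Y}, each of the sums $\sum_{l<j}Y_{jl}u_l$ and $\sum_{l>j}Y_{jl}u_l$ is empty or dominated by the term adjacent to $j$. That term has the sign of $-u_j$. So a central position $q$ is not concordant, and $1=O^*(z_q)$.

By Lemma~\ref{lem:key}(i), the entries in concordant right positions have sign $\sigma_+$, and those in concordant left positions have sign $\sigma_-$. Hence $\sigma_-\sigma_+=-1$.

By \eqref{eq:Y} this forces $\sum_lu_l=o^*(1)$. So there are two central positions, say $p$ and $p+1$. Moreover $y_j(u)=o^*(1)$ for $j$ outside $[j_1,j_m]$. By Lemma~\ref{lem:key}(i),
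\begin{equation}\label{eq:smallz}
z_q=o^*(1)\quad\text{for every concordant position }q.
\end{equation}
Each side contains $h$ concordant positions of equal parity. So $p-1\ge2h-1$ and $m-p-1\ge2h-1$, which gives $\kappa\ge2h$.

Suppose that $\kappa=2h$. Then $p=2h$, and the concordant positions are exactly the odd left ones and the even right ones. Take indices $l_1<\dots<l_{m+1}$. Let $u'$ be the circuit on the first $m$ of them, and $u''$ the circuit on the last $m$. The index $c=l_{p+2}$ is concordant in $u'$ and central in $u''$, and $y_c$ is negative on both. So $\mu=y_c(u')/y_c(u'')$ is positive and $O^*(y_c(u'))$.

The vector $u'-\mu u''$ is negative exactly at the $l_q$ with $q$ even, and $y_c$ vanishes on it. Only $h-1$ of these indices exceed $c$. By Lemma~\ref{lem:crit}(b), some $l=l_q$ with even $q\le p$ is doubly negative. This index is not concordant in $u'$, so $0\le y_l(u')<\mu\,y_l(u'')$. It is concordant in $u''$, so \eqref{eq:smallz} gives $z_q(u')=o^*(z_{p+2}(u'))$. In particular $q\ne p$.

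By indiscernibility and symmetry, there are an even $q<p$ and an odd $q'>p+1$ such that every circuit satisfies
\begin{equation}\label{eq:both}
z_q=o^*(z_{p+2}),\qquad z_{q'}=o^*(z_{p-1}).
\end{equation}

Now choose circuits $u$ and $v$, with nodes $j_r$ and $j'_r$, as follows. They share the two central nodes, $j'_r<j_r$ in all other positions, $j'_{p-1}=j_q$ and $j'_{q'}=j_{p+2}$. We claim that
\begin{equation}\label{eq:compare}
z_{p+2}(u)=O^*(z_{q'}(v)),\qquad z_{p-1}(v)=O^*(z_q(u)).
\end{equation}
By symmetry it suffices to prove the first estimate. Let $j=j_{p+2}=j'_{q'}$. Form $\tilde u$ and $\tilde v$ as in Lemma~\ref{lem:key}, placing all nodes of $\tilde u$ before $j'_{p+2}$. Part (i) gives $y_j(u)=O^*(y_j(\tilde u))$. Since $\sigma_+=-1$ and $v_j>0$, part (ii) gives $y_j(\tilde v)=O^*(y_j(v))$.

It remains to show that $|y_j(\tilde u)|\le2|y_j(\tilde v)|$. By indiscernibility we may check this with all nodes in a subinterval below $j$, on which Lemma~\ref{lem:growth} applies to $l\mapsto Y_{jl}$. By \eqref{eq:peak}, the value of $y_j$ on a circuit there is $\approx g(j_t)u_{j_t}$, for fixed $g$ and $t$ with $w_{t-1}\prec g\prec w_t$. By \eqref{eq:circuit}, up to a factor $1+o(1)$, this does not decrease in absolute value when noncentral nodes move away from the central ones. As $\tilde v$ arises from $\tilde u$ by such moves, \eqref{eq:compare} follows.

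Together, \eqref{eq:both} and \eqref{eq:compare} give $z_{p+2}(u)=o^*(z_{p+2}(u))$. This is absurd, since position $p+2$ is concordant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequence $\dc(n,k,i)$ is nondecreasing and bounded, so it is eventually equal to some $d$. It remains to bound $d$ from below. By passing to a subspace and perturbing, we get generic $i$-preserving subspaces of any fixed codimension at least $d+1$. For $k\ge3$, Proposition~\ref{prop:elliptic} lets us take the hypersimplices to be elliptic.

For $k=2$ and $i\ge1$, Proposition~\ref{prop:two} gives $d\ge2i+4$. For $k\ge3$, Proposition~\ref{prop:count} shows that $d\le2\kappa-2$ implies $\kappa\ge2h+1$. When $i\ge1$, this means $k\ge i+5$.

Finally, suppose that $k\ge3$ and $d\le2\kappa-3$. Put $m=2\kappa$. We return to real hypersimplices with finite $n$, and take $K$ generic of codimension $m-2$. We will find a generic hyperplane $K'\subset K$ such that, for every normalized circuit $u$ of $K'$, the values $y_j(u)$ with $j\notin[j_1,j_m]$ all have the same weak sign. As $K'$ is $i$-preserving, this contradicts $\sigma_-\sigma_+=-1$ in Proposition~\ref{prop:count}.

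We use a standard fact from total positivity. In a generic subspace whose circuits alternate, every normalized circuit $u$ is a nonnegative combination of normalized circuits with consecutive nodes lying in the range of $u$. Indeed, if $u$ skips an index, insert that index and delete either the first or the last node. Then $u$ is a positive combination of the two resulting circuits, and we use induction on the length of the range.

By Ramsey's theorem we may pass to a large face on which the circuits of $K$ alternate and have well-defined signs $\sigma_\pm$. Let $u^a$ be the normalized circuit on $\{a,\dots,a+m-2\}$. These circuits form a basis of $K$. We may also assume that
\[y_{j'}(u^a)\,y_j(u^{a+1})-y_j(u^a)\,y_{j'}(u^{a+1})\]
has the same sign for all $a$, $j'<a$ and $j\ge a+m$.

We claim that there are $\mu_a>0$ such that all the values $y_j(u^a-\mu_au^{a+1})$, with $j\notin[a,a+m-1]$, have one weak sign, independent of $a$. If $\sigma_-\sigma_+\ge0$, take $\mu_a$ small. Otherwise the ratios $y_j(u^a)/y_j(u^{a+1})$ are positive. Those with $j<a$ are weakly separated from those with $j\ge a+m$, always in the same direction. We take $\mu_a$ between the two groups.

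Let $K'$ be spanned by the vectors $u^a-\mu_au^{a+1}$. It is the kernel of a functional on $K$ that is positive on every $u^a$, and hence on every normalized circuit of $K$. So the vectors of $K'$ supported on a given $m$-set are the multiples of $u'-\mu u''$. Here $\mu>0$, and $u'$ and $u''$ are the normalized circuits of $K$ on the first and last $m-1$ elements. Thus $K'$ is generic and its circuits alternate. The fact above, applied to $K'$, extends the sign condition to all its circuits.
\end{proof}

\section{Polytopes with the skeleton of a hypersimplex}\label{sec:lift}

We say that an index is \emph{active} in a face of $\Hnk$ if its coordinate is not constant on that face. The $3$-faces that are not simplices are octahedra, with four active indices.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $Q$ be such a polytope, with vertices $q_I$ in homogeneous coordinates. Let $V$ be the vector space generated by symbols $v_I$, subject to the linear relations among the six vectors $q_I$ of each octahedral face.

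We first show that the $v_I$ in an $r$-face $G$ of $\Hnk$ span at most $r+1$ dimensions. This is clear for simplices. Otherwise take an active index $j$, and let $G_0$ and $G_1$ be the facets of $G$ on which the $j$-th coordinate is $0$ and $1$. Every edge of $G_1$ lies in an octahedron of $G$ that has a triangle in $G_0$. So its endpoints are proportional modulo the span of $G_0$. The claim follows by connectivity and induction. In particular $\dim V\le n$.

Next fix $j$, and define the facets $F_0$ and $F_1$ of $\Hnk$ in the same way. Consider a $4$-face $G$ that is not a simplex and in which $j$ is active. Then $G\cap F_0$ corresponds to a $3$-face of $Q$. So some functional $\ell_G$ vanishes on its vertices and is positive on all other $q_I$. On an octahedron in which $j$ is active, a functional that vanishes on the triangle in $F_0$ is unique up to scale. Each such octahedron therefore prescribes a positive ratio along each of its edges in $F_1$.

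Two such octahedra through one edge of $F_1$ lie in a common $G$, so they prescribe the same ratio. Every triangle of $F_1$ lies in some $G$, so the ratios multiply to $1$ around it. Triangles generate the cycles of the graph of $F_1$. Hence there are positive numbers $x_j(v_I)$, for $I\ni j$, with the prescribed ratios. Set $x_j(v_I)=0$ for $j\notin I$.

On each $G$ these numbers are proportional to $\ell_G$. Every octahedron lies in $F_0$ or in some $G$, so $x_j$ is a well-defined functional on $V$. Exchanging the roles of $F_0$ and $F_1$ gives $y_j$, and \eqref{eq:slack} holds.

By Lemma~\ref{lem:slack}, the $v_I$ are the vertices of a combinatorial hypersimplex. It lies in the hyperplane where the homogenizing coordinate of $Q$ pulls back to $1$. The map $v_I\mapsto q_I$ sends each face of dimension at most $i$ to a face of $Q$ with the same dimension and the same vertex labels. So it is $i$-preserving.
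\end{proof}

\section{Discussion and open problems}\label{sec:open}

\subsubsection*{Small values of $n$:}
By Theorem~\ref{thm:small}, the formula of Theorem~\ref{thm:main} cannot hold before $n=4k-O(1)$. Is a threshold linear in $k+i$ enough? At the other end of the range, we do not know whether the bound $\dc(2k,k,0)\le k+1$ is asymptotically tight.

\subsubsection*{Graphs and $2$-skeleta:}
The proof of Theorem~\ref{thm:lift} relies on the octahedra being faces. For $i=1$ and $i=2$, a polytope with the $i$-skeleton of $\Hnk$ need not arise from a projection in any evident way, and its smallest dimension might be less than $\dc(n,k,i)$. Is this dimension bounded independently of $k$?

\subsubsection*{Dimensional ambiguity:}
A polytope of dimension less than $n-1$ with the $i$-skeleton of $\Hnk$ exists for $n\ge2i+5$, by Theorem~\ref{thm:small}. It does not exist for $n\le2i+3$, by the classical bound. For $n=2i+4$ it exists when $k=1$ or $k=i+2$, by~\cite{MP}. Our results do not address the other values of $k$ in this remaining case.

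\end{document}
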